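\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}

\title[A short proof of just-infiniteness]{A short proof of just-infiniteness for $C^*$-algebras of iterated wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} Belyaev, Grigorchuk and Shumyatsky found residually finite, locally finite groups whose $C^*$-algebras are just-infinite. We derive their theorem from a single eigenvector argument. The proof covers all their groups, as well as the group algebras over all fields. It needs neither the normal structure of the groups nor the classification of finite simple groups.
\end{abstract}
\maketitle

\section{Introduction}
An algebra is just-infinite if it has infinite dimension while each of its nonzero two-sided ideals has finite codimension. For $C^*$-algebras only closed ideals are taken into account. The notion is modelled on that of a just-infinite group, that is, an infinite group whose nontrivial normal subgroups all have finite index.

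Just-infinite $C^*$-algebras were introduced by Grigorchuk, Musat and R\o rdam \cite{gmr}. They constructed residually finite-dimensional examples and asked, in Section 6 of their paper, whether the full $C^*$-algebra $C^*(G)$ of a residually finite group $G$ can be just-infinite, in particular when $G$ is locally finite.

Belyaev, Grigorchuk and Shumyatsky \cite{bgs} showed that it can. Their groups $G$ are unions of iterated wreath products of nonabelian finite simple groups (related towers occur in earlier work of Wilson \cite{wilson}). The substance of their result is that the group algebra $K[G]$ is just-infinite for every field $K$, and the proof has four stages. First, the normal subgroups of $G$ are determined. Next, one selects a prime $q\neq\operatorname{char}K$ dividing the orders of infinitely many of the simple groups; in full generality this uses the Feit--Thompson theorem and the classification of finite simple groups. Then an inductive elimination, going back to Bonvallet, Hartley, Passman and Smith \cite{bhps}, shows that a nonzero ideal meets the group algebra of an abelian $q$-subgroup $A$ nontrivially. Finally, averaging in a subgroup $C_q\wr A$, found higher in the tower, produces an element $z-1\neq0$ in the ideal. Grigorchuk and Shumyatsky \cite{gs} later obtained locally soluble examples by the same elimination and averaging.

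The purpose of this note is to replace all four stages by one lemma about a single wreath product $S\wr H$, with $S$ nonabelian simple: if a nonzero element of $K[H]$ annihilates a module, then the base group acts trivially on that module. Thus one linear relation at some level of the tower kills all the higher levels, and the theorem follows at once.

The groups and the theorems below are those of \cite{bgs}; the contribution of this note is Lemma \ref{key} and the resulting proof. The idea of cancelling the terms of a relation by means of commuting conjugates is already present in \cite{bhps,bgs}. We carry it out with the product familiar from the proof that eigenvectors with distinct eigenvalues are independent. The additional observation is that a nonabelian simple group cannot contain a nontrivial scalar, so that this product does not cancel the last term.

Section 2 contains the complete proof of the main result (Theorem \ref{main}). In Section 3 we use the same lemma to recover two further facts from \cite{bgs}: the groups are hereditarily just-infinite, and there are uncountably many of them.

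\section{Just-infiniteness of $K[G]$ and $C^*(G)$}
Modules are right modules, ideals are two-sided, and $s^x$ stands for $x^{-1}sx$. For finite groups $S$ and $H$, the symbol $S\wr H$ denotes the regular wreath product. We regard $S$ and $H$ as subgroups of it. The base group is then the direct product of the conjugates $S^x$, $x\in H$, and $S\wr H$ is the semidirect product of the base group by $H$.

\begin{lemma}\label{key} Let $S$ be a nonabelian finite simple group, $H$ a finite group, $K$ a field and $V$ a $K[S\wr H]$-module. If $V\alpha=0$ for some nonzero $\alpha\in K[H]$, then the base group acts trivially on $V$.
\end{lemma}
\begin{proof} Extending scalars, we may assume that $K$ is algebraically closed. Write $\alpha=\sum_{x\in H}k_xx$. After multiplying $\alpha$ on the right by an element of $H$, we have $k_1\neq0$.

The order of $S$ is not a prime power, so $S$ has an element $s\neq1$ of order not divisible by $\operatorname{char}K$. The conjugates of $s$ generate the base group, and it suffices to show that $s$ acts trivially. Suppose it does not. Since $s$ is diagonalizable on $V$, there is $\zeta\neq1$ in $K$ such that
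$$U=\{u\in V\mid us=\zeta u\}\neq0.$$
Let $x_1,\dots,x_r$ be the nontrivial elements of $H$, and put
$$f=(s^{x_1}-\zeta)\cdots(s^{x_r}-\zeta).$$
The factors of $f$ commute. For $u\in U$ the $i$th factor annihilates $ux_i$, because $ux_is^{x_i}=usx_i=\zeta ux_i$. Hence $0=u\alpha f=k_1uf$, and so $Uf=0$.

Apply the factors of $f$ to $U$ one at a time, and stop at the first one that gives zero. We obtain an index $i$ such that
$$W=U(s^{x_1}-\zeta)\cdots(s^{x_{i-1}}-\zeta)\neq0\quad\text{and}\quad W(s^{x_i}-\zeta)=0.$$
The group $S^{x_i}$ centralizes $s,s^{x_1},\dots,s^{x_{i-1}}$, so it leaves $W$ invariant. Its element $s^{x_i}$ acts on $W$ as the scalar $\zeta\neq1$. Thus a homomorphic image of the nonabelian simple group $S$ has nontrivial center, which is impossible.
\end{proof}

We now recall the groups of \cite{bgs}. Fix any nonabelian finite simple groups $S_1,S_2,\dots$, with repetitions allowed, and define
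$$G_1=S_1,\qquad G_{i+1}=S_{i+1}\wr G_i=M_i\rtimes G_i,\qquad G=\bigcup_{i\geq1}G_i,$$
where $M_i$ is the base group. Clearly $G$ is infinite and locally finite. For each $n$, the projections $G_{i+1}\to G_i$ with $i\geq n$ combine to a homomorphism $G\to G_n$ that is the identity on $G_n$. Hence $G$ is residually finite.

\begin{theorem}\label{alg} For every field $K$ the algebra $K[G]$ is just-infinite. More precisely, if $I$ is an ideal with $I\cap K[G_n]\neq0$, then $K[G]=K[G_n]+I$.
\end{theorem}
\begin{proof} Let $0\neq\alpha\in I\cap K[G_n]$ and $i\geq n$. Then $\alpha$ belongs to $K[G_i]$ and annihilates $V=K[G]/I$. By Lemma \ref{key}, applied to $S_{i+1}\wr G_i$, we have $g-1\in I$ for all $g\in M_i$. Therefore $G_{i+1}$ and $G_i$ have the same image in $K[G]/I$. As this holds for all $i\geq n$, so do $G$ and $G_n$. It remains to note that every nonzero ideal meets some $K[G_n]$ nontrivially.
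\end{proof}

Remark. The element $s$ in Lemma \ref{key} is chosen separately at each level, so no prime common to infinitely many of the orders $|S_i|$ is required. This is why the classification plays no role, whatever the field and the sequence $S_1,S_2,\dots$.
\medskip

We pass to $C^*$-algebras by the standard argument for AF-algebras, due to Bratteli \cite{bratteli}. It uses two basic facts \cite[Section 3.1]{murphy}: the quotient of a $C^*$-algebra by a closed ideal is a $C^*$-algebra, and an injective $*$-homomorphism of $C^*$-algebras is isometric.

\begin{theorem}\label{main} For every sequence $S_1,S_2,\dots$ of nonabelian finite simple groups, $G$ is an infinite, residually finite, locally finite group with just-infinite $C^*$-algebra $C^*(G)$.
\end{theorem}
\begin{proof} Only the claim about $C^*(G)$ remains to be proved. This algebra contains $\mathbb C[G]$ as a dense subalgebra, and so has infinite dimension. Let $J$ be a closed ideal and $\pi\colon C^*(G)\to C^*(G)/J$ the quotient map.

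If $J\cap\mathbb C[G_n]=0$ for all $n$, then $\pi$ is isometric on each of the finite-dimensional $C^*$-algebras $\mathbb C[G_n]$. Their union is dense, so $\pi$ is isometric and $J=0$. Otherwise Theorem \ref{alg} shows that $\pi(\mathbb C[G])$ has finite dimension. Being also dense, it is the whole of $C^*(G)/J$.
\end{proof}

\section{On subgroups of finite index}
No information about the normal subgroups of $G$ was needed above. We now obtain it as a by-product. A residually finite group is hereditarily just-infinite if all its subgroups of finite index are just-infinite.

\begin{theorem}\label{her} The group $G$ is hereditarily just-infinite, and each of its proper quotients is a quotient of some $G_n$.
\end{theorem}
\begin{proof} Let $L$ be a subgroup containing $M_i$ for all large $i$. Let $N$ be a normal subgroup of $L$ and $1\neq x\in N$. Choose $n$ such that $x\in G_n$ and $M_i\leq L$ for all $i\geq n$. If $i\geq n$ and $D$ is a simple factor of $M_i$, then $\langle D,x\rangle=D\wr\langle x\rangle$, since $G_i$ permutes these factors regularly. Lemma \ref{key} with $V=\mathbb C[L/N]$ and $\alpha=x-1$ gives $D\leq N$. Hence $M_i\leq N$ for all $i\geq n$, and $G=NG_n$. In particular, $N$ has finite index.

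The case $L=G$ proves the second assertion. It also shows that every subgroup of finite index contains $M_i$ for all large $i$, since it contains a nontrivial normal subgroup of $G$. So any such subgroup can be taken for $L$, and the first assertion follows.
\end{proof}

\begin{corollary} The groups in Theorem \ref{main} fall into $2^{\aleph_0}$ isomorphism classes.
\end{corollary}
\begin{proof} Each $G_n$ is a quotient of $G$. Together with Theorem \ref{her}, this shows that the composition factors of the finite quotients of $G$ are exactly the groups $S_i$. Thus sequences enumerating different infinite sets of alternating groups of degree at least $5$ give non-isomorphic groups.
\end{proof}

\begin{thebibliography}{9}
\bibitem{bgs} V. Belyaev, R. Grigorchuk, P. Shumyatsky, On just-infiniteness of locally finite groups and their $C^*$-algebras, Bull. Math. Sci. {\bf 7} (2017), 167--175; arXiv:1606.07648.
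\bibitem{bhps} K. Bonvallet, B. Hartley, D. S. Passman, M. K. Smith, Group rings with simple augmentation ideals, Proc. Amer. Math. Soc. {\bf 56} (1976), 79--82.
\bibitem{bratteli} O. Bratteli, Inductive limits of finite dimensional $C^*$-algebras, Trans. Amer. Math. Soc. {\bf 171} (1972), 195--234.
\bibitem{gmr} R. Grigorchuk, M. Musat, M. R\o rdam, Just-infinite $C^*$-algebras, Comment. Math. Helv. {\bf 93} (2018), 157--201; arXiv:1604.08774.
\bibitem{gs} R. Grigorchuk, P. Shumyatsky, On just infinite periodic locally soluble groups, Arch. Math. (Basel) {\bf 109} (2017), 19--27; arXiv:1611.08739.
\bibitem{murphy} G. J. Murphy, $C^*$-algebras and operator theory, Academic Press, Boston, MA, 1990.
\bibitem{wilson} J. S. Wilson, Large hereditarily just infinite groups, J. Algebra {\bf 324} (2010), 248--255.
\end{thebibliography}
\end{document}
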